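# A Möbius band proof that cable knots are not thin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dey's theorem that no cable of a non-trivial knot has thin knot Floer homology. The proof never computes the Floer homology of a cable. The two leading coefficients of the Alexander polynomial would force a thin cable to have $|\upsilon|$ equal to its genus, and a Möbius band shows that $|\upsilon|$ is smaller.

## 1. Introduction

All knots lie in $S^3$, and Floer homology has coefficients in $\mathbb F=\mathbb Z/2$. A knot is *thin* if $\widehat{HFK}$ is supported in a single grading $\delta=M-A$, where $M$ and $A$ are the Maslov and Alexander gradings. For coprime $p,q$ with $|p|\ge2$, let $K_{p,q}$ be the $(p,q)$-cable of $K$, with winding number $p$.

**Theorem 1** (Dey [3]). *If $K$ is a non-trivial knot, then $K_{p,q}$ is not thin.*

### Previous proofs

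The routes to Theorem 1 that I know all compute part of the knot Floer complex of $K_{p,q}$ from that of $K$.

- Dey [3] uses the pairing theorem of bordered Floer homology to find two classes in different $\delta$-gradings. The argument splits into cases according to $\varepsilon(K)$, $\tau(K)$, the framing and $q$.
- The shortest route uses the Hanselman–Watson cabling formula [4], which rests on bordered Floer homology and its description by immersed curves. Hanselman and Watson note that the formula excludes the small figure-eight curves carried by most thin knots. By a case analysis of arcs, Hom, Lidman and Park [7, Proposition 1.3] deduce from it that $K_{p,q}$ has torsion order at least $|p|$. This implies Theorem 1, since thin knots have torsion order at most one.
- Chen, Zemke and Zhou [2, Theorem 1.5] recently reproved this torsion bound and extended it to braided L-space patterns. They use a satellite formula derived from the link surgery formula.

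### What is new

The proof below uses no Floer-theoretic gluing, surgery or cabling formula, and no classification of complexes or curves. The knot Floer complex of $K$ does not appear. The main observation is the inequality

$$|\upsilon(K_{p,q})|\le g(K_{p,q})-2g(K)+1,$$

where $g$ is the Seifert genus and $\upsilon=\Upsilon(1)$ is the Ozsváth–Stipsicz–Szabó invariant. It holds because a minimal genus Seifert surface of $K_{p,q}$ contains a Seifert surface of $K_{2,\pm1}$, and $K_{2,\pm1}$ bounds a Möbius band. Theorem 1 then follows from a paragraph of linear algebra and the Alexander polynomial modulo $t^2$. The same proof covers many positive braid patterns (Theorem 4).

Three ideas are borrowed.

- Lemma 2 is part of an inequality of Ozsváth and Szabó [15], stated for thin knots by Ni [12, §2]. We give a direct proof.
- Bounding a concordance invariant by means of a subsurface follows Livingston [11]. Van Cott [22] used cobordisms between cables for a similar purpose.
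- The second Alexander coefficient has been used to obstruct satellites in other settings; see Lewark [9].

## 2. Standard facts

The following general facts are the inputs to the proof. None of the Floer-theoretic ones concerns satellites or thin knots.

For a knot $J$, write $\Delta_J(t)=\sum_s a_st^s$ for its symmetrized Alexander polynomial. Write $H=\bigoplus_s H_s$ for $\widehat{HFK}(J)$, split by Alexander grading.

**(F1)** We have $\chi(H_s)=a_s$ [16, 18], and the largest $s$ with $H_s\neq0$ is $g(J)$ [17].

**(F2)** The knot Floer complex of $J$ is bigraded homotopy equivalent to a complex $(H\otimes\mathbb F[U,V],\partial)$ over $\mathbb F[U,V]$. The $(M,A)$-degrees of $U$, $V$ and $\partial$ are $(-2,-1)$, $(0,1)$ and $(-1,0)$. Setting $(U,V)=(0,1)$ gives homology $\widehat{HF}(S^3)=\mathbb F$, in grading $M=0$. Setting $(U,V)=(1,0)$ gives homology $\mathbb F$, in grading $M-2A=0$. See [16, 18], or [6, §3] for this notation.

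By definition [14, §2.1], $\upsilon(J)$ is the largest $\delta$-grading of a homogeneous non-torsion class in the homology of the $\mathbb F[U]$-complex obtained by setting $V=U$.

**(F3)** If there is a smooth connected oriented cobordism of genus $h$ from $J$ to $J'$ in $S^3\times[0,1]$, then $|\upsilon(J)-\upsilon(J')|\le h$. See [13], or [14, Theorem 1.1].

**(F4)** If $J$ bounds a smooth Möbius band in $B^4$, then $|\upsilon(J)-\sigma(J)/2|\le1$, where $\sigma$ is the signature [14, Theorem 1.2].

The proofs of (F3) and (F4) in [14] use only grid diagrams, normal forms for surfaces and the Gordon–Litherland signature bound.

We also use three classical facts about a satellite $J$ with companion $K$ and winding number $p>0$. Let $T$ be the knot obtained by applying the same pattern to the unknot. For $J=K_{p,q}$, this is the torus knot $T_{p,q}$.

**(C1)** $\Delta_J(t)=\Delta_K(t^p)\,\Delta_T(t)$ (Seifert; see [10, Theorem 6.15]).

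**(C2)** $g(J)\ge p\,g(K)+g(T)$ (Schubert [19]; see also [1, Chapter 2]).

**(C3)** If $p$ is even, then $\sigma(J)=\sigma(T)$ (Shinohara [20, Theorem 9]).

## 3. The proof

Thinness is preserved by reversing and by mirroring a knot [16]. So we assume from now on that $p\ge2$ and $q\ge1$.

**Lemma 2.** *Let $J$ be a thin knot of genus $G$. If $|\upsilon(J)|<G$, then $|a_{G-1}|\ge2|a_G|>0$.*

*Proof.* Let $H$ be supported in $\delta=d$. Each of $U$, $V$ and $\partial$ lowers $\delta$ by one, so

$$\partial=Ur+V\ell$$

for linear maps $r\colon H_s\to H_{s+1}$ and $\ell\colon H_s\to H_{s-1}$. The equation $\partial^2=0$ gives $r^2=\ell^2=0$ and $r\ell=\ell r$.

After setting $V=U$, every homogeneous cycle has the form $U^kx$ for a cycle $x\in H$. If $[U^kx]$ is non-torsion, then so is $[x]$. Hence $\upsilon(J)=d$.

By (F2), the homology of $(H,\ell)$ lies in $A=-d$, and that of $(H,r)$ lies in $A=d$. Since $|d|<G$, both complexes are exact at $H_G$. By (F1), $H_{G+1}=0$. Therefore, in

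$$H_G\xrightarrow{\ \ell\ }H_{G-1}\xrightarrow{\ r\ }H_G,$$

the first map is injective and the second is surjective. The composite is zero, because $r\ell=\ell r$ and $r(H_G)\subset H_{G+1}=0$. Thus $\dim H_{G-1}\ge2\dim H_G>0$.

Finally, each $H_s$ lies in a single Maslov grading, so $\dim H_s=|a_s|$. ∎

**Lemma 3.** *For every knot $K$, we have $|\upsilon(K_{p,q})|\le g(K_{p,q})-2g(K)+1$.*

*Proof.* Put $g=g(K)$. The knot $K_{p,q}$ is the closure of the braid $(\sigma_1\cdots\sigma_{p-1})^q$ in a tubular neighbourhood of $K$ with the Seifert framing.

Take $p$ parallel copies $F_1,\dots,F_p$ of a genus $g$ Seifert surface for $K$. For each letter $\sigma_i$ of the braid word, join $F_i$ to $F_{i+1}$ by a half-twisted band. This is Seifert's algorithm for a closed braid, with the $F_i$ in place of the stacked discs. It gives a connected Seifert surface $S$ for $K_{p,q}$ with $\chi(S)=p(1-2g)-(p-1)q$. So $S$ has genus

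$$G=pg+\tfrac12(p-1)(q-1)=pg+g(T_{p,q}),$$

and $G=g(K_{p,q})$ by (C2).

Let $S'\subset S$ be the union of $F_1$, $F_2$ and one band joining them, shrunk slightly into the interior of $S$. It has genus $2g$. Its boundary is the closure of the two-strand braid $\sigma_1$ around $K$, which is the knot $K_{2,1}$. So $S\setminus\operatorname{int}S'$ is a connected oriented surface of genus $G-2g$ with boundary components $K_{2,1}$ and $K_{p,q}$. Pushing it into $S^3\times[0,1]$ and applying (F3) gives

$$|\upsilon(K_{p,q})|\le G-2g+|\upsilon(K_{2,1})|.$$

The knot $K_{2,1}$ bounds a Möbius band with core $K$, whose interior we push into $B^4$. Since $T_{2,1}$ is the unknot, (C3) gives $\sigma(K_{2,1})=0$. Hence $|\upsilon(K_{2,1})|\le1$ by (F4). ∎

**Proof of Theorem 1.** Suppose that $J=K_{p,q}$ is thin, and let $G=g(J)$. Since $g(K)\ge1$, Lemma 3 gives $|\upsilon(J)|<G$. By Lemma 2,

$$|a_{G-1}|\ge2|a_G|>0.\tag{1}$$

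Let $f(t)$ be $\Delta_K(t)$, shifted to be a polynomial with non-zero constant term. Since $a_G\ne0$, symmetry and (C1) give

$$a_G+a_{G-1}t+\cdots=t^G\Delta_J(t)=f(t^p)\cdot\frac{(1-t)(1-t^{pq})}{(1-t^p)(1-t^q)}.$$

As $p\ge2$, the factor $f(t^p)$ is constant modulo $t^2$. The fraction equals $1$ if $q=1$, and is $1-t$ modulo $t^2$ if $q\ge2$. So $a_{G-1}$ is $0$ or $-a_G$, which contradicts (1). ∎

## 4. Complements

**Why $\upsilon$ is used.** The $(3,2)$-cable of the right-handed trefoil has genus $4$ and Alexander polynomial $(1-t^3+t^6)(1-t+t^2)$, up to a unit. It has $\tau=4$ by [5, Theorem 1]. The thin knot $T_{2,9}$ has the same three invariants, so they alone cannot prove Theorem 1. Lemma 3 gives $|\upsilon|\le3$ for the cable, whereas $|\upsilon(T_{2,9})|=4$.

**Other patterns.** The proof uses very little about the torus braid.

**Theorem 4.** *Let $\beta$ be a positive braid on $p\ge2$ strands whose closure $T\subset S^3$ is a prime knot or the unknot. Let $J$ be the satellite of a non-trivial knot $K$ whose pattern is the closure of $\beta$ in the solid torus. Then $J$ is not thin.*

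*Proof.* Write $\beta$ as a positive word of length $n$. Every $\sigma_i$ occurs in it, since $T$ is a knot, and $g(T)=(n-p+1)/2$ by [21]. The surface $S$ built from this word as in Lemma 3 has genus $p\,g(K)+g(T)$, which equals $G=g(J)$ by (C2). The rest of that proof is unchanged and gives $|\upsilon(J)|<G$. So (1) holds if $J$ is thin.

By Ito [8, Corollary 2], a non-trivial positive braid knot of genus $h$ with $k$ prime factors has Conway polynomial $z^{2h}+(2h-k)z^{2h-2}+\cdots$. Equivalently, $t^h\Delta(t)\equiv1-kt \pmod{t^2}$. This congruence also holds for the unknot, with $h=k=0$. For $T$ we have $k\le1$, so (C1) again shows that $a_{G-1}$ is $0$ or $-a_G$. This contradicts (1). ∎
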